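\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,times}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\s}{\circledast}
\newcommand{\ife}{\triangleright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{read}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{The Decidability Frontier of Weighted Expressions
with Presburger Combinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Decidability Frontier of Weighted Expressions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Weighted expressions define functions from finite words to integers by combining
unambiguous $(\max,+)$-automata through Presburger arithmetic and iterated sums.
Filiot, Mazzocchi and Raskin proved that their decision problems are undecidable
in general, and decidable for synchronised expressions. In this paper, we locate
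the exact boundary. We prove decidability for the larger class of loosely
synchronised expressions, which may also use split sum and conditional choice.
Every other expression yields an undecidable family when we keep the way it cuts
words and vary what it computes on the pieces. Equivalence turns out to be
decidable for any two loosely synchronised expressions, with no synchronisation
between them, although inclusion is not. Finally, at depth $k\geq1$, emptiness is
$k$-\textsc{ExpSpace}-complete for synchronised expressions and
$(k+1)$-\textsc{NExpTime}-complete for loosely synchronised ones. At unbounded
depth it is \textsc{Tower}-complete for both classes.
\end{abstract}

\section{Introduction}

\paragraph{Quantitative languages}
A quantitative language assigns an integer to each word of its domain. The basic
questions are whether some word reaches a given threshold (emptiness), whether all
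words do (universality), and whether one function dominates or equals another
(inclusion, equivalence). For $(\max,+)$-automata, the last three are
undecidable~\cite{Krob}. One remedy is to take well-behaved automata as atoms and
to combine their values arithmetically. This was done for infinite words
in~\cite{CDEHR}, and for finite words by Filiot, Mazzocchi and Raskin~\cite{FMR},
whose atoms are unambiguous automata and whose operations are all the
Presburger-definable functions.

\paragraph{Synchronised expressions}
The iterated sum $E^\s$ cuts its input into factors from the domain of $E$ and
adds up their values. It is shown in~\cite{FMR} that the four problems are
\textsc{PSpace}-complete without this operator, and undecidable with it. The main
result of that paper (Theorem~3) is decidability for \emph{synchronised}
expressions, in which all stars of equal depth iterate over the same domain. Two
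expressions can be compared if they are also synchronised with each other. The
proof comes with no complexity bound, and the authors ask for a good notion of
synchronisation in the presence of the split sum and conditional choice of Alur et
al.~\cite{AFR}. We know of no later extension of their theorem. The closest later
work is that of Haase and Zetzsche~\cite{HZ}, who prove that existential
Presburger arithmetic with Kleene stars is \textsc{NExpTime}-complete, and study
integer counters with nested zero tests. There too, iterations are nested and
never overlap.

\paragraph{Loosely synchronised expressions}
In Section~\ref{sec:loose} we ask much less: whenever each star of some set cuts
the word again and again, these stars must from time to time all cut within a
bounded window. Their factors may overlap all along the word. We call such
expressions \emph{loosely synchronised}. The definition applies unchanged to split
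sum and conditional choice. We show in Section~\ref{sec:dec} that this class is
decidable, and in Section~\ref{sec:undec} that it cannot be enlarged: \emph{every}
way of cutting words that violates the condition can simulate counter machines.

\paragraph{Equivalence without mutual synchronisation}
For inclusion, the right hypothesis is that the difference of the two expressions
is loosely synchronised. For equivalence, we remove the mutual hypothesis
altogether. The proof shows that loosely synchronised expressions are flattable,
in the sense used for counter systems~\cite{LS}, and then adapts the test sets of
Vasilevskii and Chow~\cite{Vas,Chow} to infinitely many states.

\paragraph{Complexity}
Section~\ref{sec:compl} gives matching upper and lower bounds for every depth,
both for the class of~\cite{FMR} and for ours. We discuss what remains open in
Section~\ref{sec:disc}.\footnote{All proofs that are not in the main text are
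given in full in the Appendix.}

\section{Quantitative Languages and Expressions}\label{sec:prelim}

\paragraph{Weighted automata and combinators}
A weighted automaton (WA) is a finite automaton over an alphabet $\Sigma$ with
integer weights on its transitions. All our WA are unambiguous. The value of an
accepted word is the sum of the weights on its accepting run, which is $0$ for the
empty word $\epsilon$. A \emph{combinator} is a function $\phi:\Z^m\to\Z$ whose
graph is given by a formula built from linear equations and inequalities with
$\wedge$, $\vee$ and $\exists$. Every Presburger-definable function has such a
formula.

\paragraph{Expressions}
Expressions are generated by the grammar
\[
E\ ::=\ A\mid\phi(E_1,\dots,E_m)\mid E^\s\mid E_1\odot E_2\mid E_1\ife E_2
\]
where $A$ is a WA, called an \emph{atom}, and $\phi$ is a combinator. They denote
partial functions from $\Sigma^*$ to $\Z$, as follows.
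\begin{itemize}
\item $\phi(E_1,\dots,E_m)$ maps $u\in\bigcap_i\dom(E_i)$ to
$\phi(E_1(u),\dots,E_m(u))$.
\item $E^\s$ is defined on the words with exactly one factorisation
$u_1\cdots u_m$, $m\geq0$, into nonempty words of $\dom(E)$. Its value is
$\sum_iE(u_i)$.
\item $E_1\odot E_2$ is defined on the words with exactly one factorisation
$u_1u_2$ such that $u_i\in\dom(E_i)$. Its value is $E_1(u_1)+E_2(u_2)$.
\item $E_1\ife E_2$ equals $E_1$ on $\dom(E_1)$ and $E_2$ on
$\dom(E_2)\setminus\dom(E_1)$.
\end{itemize}
A \emph{star} is a node of the syntax tree labelled $\s$. If it is the root of
$F^\s$, its \emph{body} is $F$. The \emph{depth} of $E$ is the largest number of
nodes labelled $\s$ or $\odot$ on a branch. The \emph{i-expressions} of~\cite{FMR}
are those without $\odot$ and $\ife$. An i-expression is \emph{synchronised} if
any two stars with equally many stars above them have bodies with the same domain.

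\paragraph{Decision problems}
Given $v\in\Z$, \emph{emptiness} asks whether $E(u)\geq v$ for some $u\in\dom(E)$,
and \emph{universality} whether this holds for all $u\in\dom(E)$. \emph{Inclusion},
written $E_1\geq E_2$, asks whether $\dom(E_2)\subseteq\dom(E_1)$ and
$E_1(u)\geq E_2(u)$ on $\dom(E_2)$. \emph{Equivalence}, written $E_1\equiv E_2$, is
inclusion in both directions. The strict variants are obtained by adding~$1$.
Integers are written in binary, and $n\geq2$ denotes the size of an instance.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The classes
$k$-\textsc{ExpSpace} and $k$-\textsc{NExpTime} have resource bound
$\exp_k(n^{O(1)})$. The class \textsc{Tower} has time bound $\exp_{e(n)}(n)$ with
$e$ elementary, and its completeness refers to elementary
reductions~\cite{Schmitz}.

\paragraph{Semi-linear sets}
A linear set is a set $b+P^*\subseteq\Z^d$, where $b$ is the base and $P^*$ is the
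set of finite sums of vectors from the finite set $P$ of periods. A semi-linear
set is a finite union of linear sets. It has \emph{norm} at most $B\geq2$ if it has
a representation in which all entries of bases and periods have absolute value at
most $B$. Note that finite unions preserve such a bound. We need quantitative
forms of two classical closure properties~\cite{ES}.

\begin{lemma}\label{lem:formula}
Consider a formula with $r$ symbols, built with $\wedge,\vee,\exists$ from linear
constraints with constants bounded by $B$, and from constraints
$(x_1,\dots,x_m)\in V$ with $V$ of norm at most $B$. Here each constant and each
$V$ counts as one symbol. The set it defines is effectively semi-linear, of norm
$B^{O(r^2)}$.
\end{lemma}

\begin{lemma}\label{lem:graph}
Consider a finite directed multigraph with $m$ vertices, whose edges are labelled
by linear subsets of $\Z^d$ of norm at most $B$. For a path $\pi$, let $V(\pi)$ be
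the sum of its labels. Let $Z(\pi)$ contain, for each cycle of length at most $m$
that shares a vertex with $\pi$, the sum of the bases along that cycle. For all
vertices $p,q$,
\[
\bigcup_{\pi}V(\pi)=\bigcup_{\pi_0}\bigl(V(\pi_0)+Z(\pi_0)^*\bigr),
\]
where $\pi$ ranges over all paths from $p$ to $q$, and $\pi_0$ over those of length
at most $m((2B+1)^d+m+1)$. In particular, this set has norm $(mB)^{O(d)}$.
\end{lemma}

\section{Loosely Synchronised Expressions}\label{sec:loose}

Let $u\in\dom(E)$. The value $E(u)$ is computed by calling subexpressions on
intervals of $u$, and these calls are determined by $u$. For a star $s$, the
\emph{$s$-factors} are the intervals on which the body of $s$ is called. They are
nonempty and pairwise disjoint. A position $t$ of $u$ is an \emph{$s$-cut} unless
$t$ and $t+1$ belong to the same $s$-factor. For a set $C$ of stars, a
\emph{$C$-round} is an interval that contains an $s$-cut for every $s\in C$.

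\begin{definition}\label{def:loose}
Let $c\geq1$. An expression $E$ is \emph{$c$-synchronised} if, for every
$u\in\dom(E)$ and every nonempty set $C$ of stars, every interval of $u$ that
contains $c$ disjoint $C$-rounds contains a $C$-round of length at most $c$. It is
\emph{loosely synchronised} if it is $c$-synchronised for some $c$.
\end{definition}

\begin{proposition}\label{prop:sync}
Every synchronised i-expression is $1$-synchronised.
\end{proposition}

\begin{proof}
By induction on $j$, all stars with $j$ stars above them have the same factors,
since they are called on the same intervals and their bodies have the same domain.
Their cuts are also cuts of all deeper stars. Hence any cut of a star of least
depth in $C$ is a $C$-round of length~$1$.\qed
\end{proof}

\begin{example}
Let $L=\{a,b\}^*$, and let $F,G,H$ be atoms with domains $L\$$, $L\$L\$$ and $\$L$.
Neither $F^\s-G^\s$ nor $F^\s-H^\s$ is synchronised. The first is
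$1$-synchronised. In the second, one star cuts after each $\$$ and the other
before it, so their factors overlap throughout the word. It is $2$-synchronised.
\end{example}

\begin{example}\label{ex:three}
For $i\in\{1,2,3\}$, let $F_i$ be an atom with domain
$\{a,\$_i\}^*(\{\$_j\mid j\neq i\}\cup\{\dashv\})$. Let the atom $A$ have domain
$(a^*\$_1a^*\$_2a^*\$_3)^*{\dashv}$. Then $A+F_1^\s+F_2^\s$ is $3$-synchronised,
because both stars cut at $\$_3$ and at $\dashv$. The same holds for the other
pairs. But $A+F_1^\s+F_2^\s+F_3^\s$ is not loosely synchronised: a round for all
three stars that avoids $\dashv$ contains two separators, and these can be far
apart. So Definition~\ref{def:loose} cannot be checked on pairs of stars.
\end{example}

Our main result is the following. By Proposition~\ref{prop:sync}, it contains
Theorem~3 of~\cite{FMR}.

\begin{theorem}\label{thm:dec}
It is decidable whether an expression is loosely synchronised. Moreover:
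\begin{enumerate}
\item Loosely synchronised expressions have effectively semi-linear ranges. Their
emptiness and universality problems are decidable.
\item Inclusion $E_1\geq E_2$ is decidable when $E_1-E_2$ is loosely synchronised.
\item Equivalence $E_1\equiv E_2$ is decidable when each of $E_1$ and $E_2$ is
loosely synchronised.
\end{enumerate}
\end{theorem}

All three hypotheses are the weakest possible, in the following sense. A
\emph{reweighting} of $E$ is obtained by finitely many steps of three kinds:
changing the weights of an atom, replacing a combinator by another of the same
arity, and replacing a subexpression $F$ by $\phi(F,A_1,\dots,A_m)$, where $m\geq0$
and the $A_i$ are deterministic WA with domain $\Sigma^*$. These steps change
neither the domains nor the factors. They therefore preserve synchronisation and
loose synchronisation.

\begin{theorem}\label{thm:undec}
Fix any expressions $E$, $E_1$ and $E_2$.
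\begin{enumerate}
\item If $E$ is not loosely synchronised, then emptiness and universality are
undecidable for the reweightings of $E$.
\item If $\dom(E_2)\subseteq\dom(E_1)$ and $E_1-E_2$ is not loosely synchronised,
then inclusion is undecidable for the reweightings of $E_1$ and $E_2$.
\item If $\dom(E_1)=\dom(E_2)$ and one of $E_1,E_2$ is not loosely synchronised,
then equivalence is undecidable for the reweightings of $E_1$ and $E_2$.
\end{enumerate}
\end{theorem}

When the conditions on domains fail, the answer is always negative, so the two
theorems cover all cases.

\begin{corollary}
The loosely synchronised expressions form the largest class that is closed under
reweighting and has a decidable emptiness problem.
\end{corollary}

\begin{example}
In Example~\ref{ex:three}, change the domain of $A$ to
$(a^*\$_1a^*\$_2)^*{\dashv}$. Then $A+F_1^\s$ and $A+F_2^\s$ are synchronised and
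have the same domain, but their difference is not loosely synchronised. For their
reweightings, equivalence is decidable and inclusion is undecidable.
\end{example}

\section{Decidability of Loosely Synchronised Expressions}\label{sec:dec}

We evaluate expressions from left to right, with one register for each atom and
each star.

\begin{definition}
A \emph{cut automaton} is a finite automaton, possibly with parallel transitions,
together with a finite forest $X$ of integer registers. Each register is a
\emph{star} or a \emph{counter}, and counters are leaves. The set of stars is
denoted $S$. A subset of $S$ is \emph{closed} if it contains all stars below its
members. Each transition $\tau$ carries a weight for each counter, a closed set
$\gamma(\tau)$, and for each $s\in\gamma(\tau)$ a combinator $f_{\tau,s}$ whose
arguments are the children of $s$. Each final state carries an \emph{output}
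combinator whose arguments are the roots of $X$.
\end{definition}

\paragraph{Semantics}
A transition $\tau$ first adds its weights to the counters. Then, for each
$s\in\gamma(\tau)$, lower stars first, it adds the value of $f_{\tau,s}$ to $s$ and
resets the children of $s$ to~$0$. A path $\pi$ thus defines an update
$U_\pi:\Z^X\to\Z^X$. The value of an accepting run $\pi$ is the output of its last
state on $U_\pi(0)$. We write $\gamma(\pi)$ for the union of the sets
$\gamma(\tau)$ along $\pi$, and $N$ for the number of states. All our automata have
$O(n)$ registers, and weights and combinators of size $n^{O(1)}$. We always add a
\emph{clock}, which is a root counter with weight $1$ on every transition.

\begin{lemma}\label{lem:aut}
From $E$ one can construct an unambiguous cut automaton $M_E$ that has the same
stars and computes the same function. If $\tau$ is the $t$-th transition of the
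accepting run on $u$, then $s\in\gamma(\tau)$ iff $t$ is an $s$-cut of $u$. The
construction takes time $\exp_{O(n)}(n)$. For fixed depth $k$, it takes time
$\exp_{k+1}(n^{O(1)})$, and states can be stored and transitions computed in space
$\exp_k(n^{O(1)})$. The same bounds hold for a DFA recognising $\dom(E)$.
\end{lemma}

In this section and the next, automata are trimmed, so every path is part of an
accepting run. A path $\pi$ is a $C$-round if $C\subseteq\gamma(\pi)$. A cut
automaton is $c$-synchronised if its paths satisfy the condition of
Definition~\ref{def:loose}. Thus $M_E$ is $c$-synchronised iff $E$ is.

\paragraph{Relays}
Loose synchronisation has a single obstruction. A \emph{relay} consists of a set
$C$ of stars and, for $i\in\Z/h\Z$ with $h\geq1$, of states $q_i$, nonempty cycles
$\rho_i$ at $q_i$, and paths $\alpha_i$ from $q_i$ to $q_{i+1}$, such that the sets
$C_i=C\cap\gamma(\rho_i\alpha_i\rho_{i+1})$ satisfy
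\begin{equation}\label{eq:relay}
C_i\neq C\quad\text{and}\quad C_i\cup C_{i+1}=C\qquad\text{for all }i.
\end{equation}
In words, any two consecutive cycles lie in one factor of some star of $C$, but no
star of $C$ passes three consecutive cycles without a cut.

\begin{lemma}\label{lem:relay}
Let $c_0=2N4^{|S|}$. The following are equivalent and decidable: (a) $E$ is not
loosely synchronised, (b) $E$ is not $c_0$-synchronised, (c) $M_E$ has a relay.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (c) and let $c\geq1$. The path
$(\rho_0^c\alpha_0\cdots\rho_{h-1}^c\alpha_{h-1})^c$ contains $c$ disjoint
$C$-rounds. Each of its subpaths of length at most $c$ lies in some
$\rho_i^c\alpha_i\rho_{i+1}^c$, which is not a $C$-round. This gives (a).

Assume (b). Let $\pi$ contain $c_0$ disjoint $C$-rounds, but no $C$-round of length
at most $c_0$. Split $\pi$ into $m\geq1$ blocks of length $N$ and a shorter
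remainder. Choose a nonempty cycle in each block, and let $\pi[i,i']$ be the subpath
from the start of the $i$-th cycle to the end of the $i'$-th. Since $2N\leq c_0$,
no $\pi[i,i+1]$ is a round. Put $i_0=1$. While $i_j<m$, let $i_{j+1}>i_j$ be the
largest index such that $\pi[i_j,i_{j+1}]$ is not a round. Suppose this stops with
$i_r=m$. Let $\rho_j$ be the $i_j$-th cycle, $q_j$ its state, and $\alpha_j$ the
subpath between $\rho_j$ and $\rho_{j+1}$. By maximality, $\pi[i_j,i_{j+2}]$ is a
round. So $C_0,\dots,C_{r-1}$ satisfy~\eqref{eq:relay} wherever the indices exist.

The $r$ subpaths $\pi[i_j,i_{j+1}]$, the prefix ending with $\rho_0$ and the suffix
starting with $\rho_r$ cover $\pi$, and none of them is a round. Hence every round
contains the last transition of some $\rho_j$. It follows that $r+1\geq c_0$, so
$r>N4^{|S|}$. Two indices $j<j'<r$ then have the same triple
$(q_j,\gamma(\rho_j),C_j)$. The paths
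$\rho_j,\alpha_j,\dots,\rho_{j'-1},\alpha_{j'-1}$ form a relay, because replacing
$\rho_{j'}$ by $\rho_j$ does not change $C_{j'-1}$, and
$C_{j'-1}\cup C_j=C_{j'-1}\cup C_{j'}=C$.

Finally, (b) is decidable. For each $C$, a finite automaton recognises the
violating paths by counting rounds greedily up to $c_0$ and remembering the last
$c_0$ transitions.\qed
\end{proof}

\paragraph{Rounds erase the past}
The next lemma holds in every cut automaton.

\begin{lemma}\label{lem:reset}
Let $C$ be closed. Write vectors of $\Z^X$ as $(x,y)$, where $x$ lists the children
of the stars of $C$.
\begin{enumerate}
\item If $\gamma(\pi)\subseteq C$, then $U_\pi(x,y)=(g_\pi(x),\,y+h_\pi(x))$ for
some functions $g_\pi,h_\pi$.
\item If $\gamma(\pi)=C$, then $g_\pi$ is constant.
\item Along any path of length $\ell$ started from $0$, the registers are bounded
by $(\ell+2)^{n^{O(n)}}$. So are suitable witnesses for the quantifiers of the
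combinators evaluated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only registers of $x$ are reset or used as arguments. (2) A transition that
cuts $s$ leaves $0$ in all registers strictly below $s$, since its set of stars is
closed. The later values of these registers depend on no other register. (3) By
Lemma~\ref{lem:formula}, on arguments bounded by $B\geq2$ a combinator has a value
and witnesses bounded by $B^{n^{O(1)}}$. A counter holds a sum of at most $\ell$
weights, and a star a sum of at most $\ell$ such values. We conclude by induction
on the height of a register in $X$.\qed
\end{proof}

A \emph{scheme} is a term $\alpha_0\rho_1^*\alpha_1\cdots\rho_r^*\alpha_r$, where
$\alpha_0\rho_1\alpha_1\cdots\rho_r\alpha_r$ is a path and the $\rho_i$ are cycles.
Its \emph{instances} are obtained by replacing each $*$ with an exponent in $\N$.
For a cycle $\rho$ and $m\geq1$, Lemma~\ref{lem:reset} with $C=\gamma(\rho)$ gives
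\begin{equation}\label{eq:power}
U_{\rho^m}(x,y)=\bigl(g_\rho,\ y+h_\rho(x)+(m-1)h_\rho(g_\rho)\bigr).
\end{equation}
Here $g_\rho$ and $h_\rho(g_\rho)$ are constants. So in any cut automaton, the
effect of a scheme is an effective Presburger function of the exponents and of the
initial vector.

For a closed set $C$ and states $p,q$, let
\[
R_C(p,q)=\{(w,U_\pi(w))\mid w\in\Z^X,\ \pi\text{ a path from $p$ to $q$},\
\gamma(\pi)\subseteq C\}.
\]
A set of paths \emph{realises} a relation if every pair of the relation equals
$(w,U_\pi(w))$ for some $\pi$ in the set. We come to the central lemma.

\begin{lemma}\label{lem:key}
In a $c$-synchronised cut automaton, $R_C(p,q)$ is semi-linear, of norm
$(2N)^{(cn)^{O(n)}}$. It is realised by the instances of finitely many schemes from
$p$ to $q$ that cut only stars of $C$. The relation and the schemes can be computed
in time $\exp_{O(n)}(N+c)$.
\end{lemma}

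\begin{proof}
We use induction on $|C|$, and consider only paths $\pi$ with
$\gamma(\pi)\subseteq C$. A \emph{piece} is a path of length at most one, or a path
with $\gamma(\pi)\neq C$. A path is \emph{light} if it is a product of $2c$ pieces.
Let $L(p,q)$ be the relation defined by the light paths from $p$ to $q$. It is a
finite union of compositions of at most $2c$ relations, each given by a transition
or by some $R_{C'}$ with $C'\subsetneq C$ closed. By induction it is semi-linear,
and realised by finitely many schemes.

\smallskip\noindent\underline{Factorisation.}
Call a $C$-round \emph{short} if its length is at most $c$. We claim that every
path is a product $\pi_1\cdots\pi_m$ of light paths, of which all but the last end
with a short round. If $C=\emptyset$, single transitions will do. Otherwise,
repeatedly remove the shortest prefix that contains a short round, and let $\pi_m$
be what is left. Without its last transition, $\pi_i$ contains no short round, so
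it contains at most $c-1$ disjoint rounds. Cutting greedily, we write it as at most
$c-1$ rounds, each a non-round followed by one transition, and a final non-round.
With the last transition, this makes at most $2c$ pieces.

\smallskip\noindent\underline{Semi-linearity.}
By Lemma~\ref{lem:reset}, after a short round the vector $x$ belongs to the finite
set $K=\{g_\rho\mid\rho\text{ a short round}\}$. Build a graph whose vertices are
the pairs $(p,a)$ of a state and an element of $K$. From $(p,a)$ to $(q,b)$, put
one edge for each linear component of the semi-linear set
\[
\{z\mid((a,0),(b,z))\in L(p,q)\}.
\]
Let $T(p,q)$ consist of the pairs $((a,y),(b,y+z))$ such that $z\in V(\pi)$ for
some path $\pi$ of the graph from $(p,a)$ to $(q,b)$. It is semi-linear by
Lemma~\ref{lem:graph}. Composing relations from left to right, we have
\begin{equation}\label{eq:R}
R_C(p,q)=L(p,q)\ \cup\ \bigcup_{p',q'}L(p,p')\circ T(p',q')\circ L(q',q).
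\end{equation}
The factorisation gives $\subseteq$. For $\supseteq$, a path that maps $(a,0)$ to
$(b,z)$ maps $(a,y)$ to $(b,y+z)$ for every $y$, by Lemma~\ref{lem:reset}. So the
light paths behind consecutive edges can be concatenated.

\smallskip\noindent\underline{Schemes.}
By~\eqref{eq:R}, it suffices to realise $T$. For each edge, fix a light path that
realises its base. Now take one of the finitely many paths $\pi_0$ of
Lemma~\ref{lem:graph}. Replace each of its edges, in all possible ways, by a scheme
for the corresponding relation $L$. For each cycle that contributes to $Z(\pi_0)$,
let $\rho$ be the product of the fixed paths of its edges, starting from a vertex
of $\pi_0$, and insert $\rho^*$ at that vertex. The resulting schemes realise every
$z\in V(\pi_0)+Z(\pi_0)^*$.

\smallskip\noindent\underline{Bounds.}
The vectors of $K$ are bounded by $\beta=(c+2)^{n^{O(n)}}$, so the graph has
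$N\beta^{O(n)}$ vertices. Let $B_i$ bound the norms of the relations $R_C$ with
$|C|\leq i$, and put $B_{-1}=2$. Lemmas~\ref{lem:formula} and~\ref{lem:graph} give
$B_i\leq(N\beta B_{i-1})^{(cn)^{O(1)}}$. There are $O(n)$ levels, which yields the
stated norm. Each level takes time elementary in $N$, $c$, $n$ and the size of the
previous level. In particular, a path realising a base is found by exhaustive
search, since its length is the clock entry of that base.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dec}]
Lemma~\ref{lem:relay} decides loose synchronisation and provides the constant $c$.

(1) The range of $E$ is the union, over initial states $p$ and final states $q$, of
the images of $\{w\mid(0,w)\in R_S(p,q)\}$ under the output of $q$. It is
effectively semi-linear by Lemma~\ref{lem:key}.

(2) Check the inclusion of the regular domains, and then universality of
$E_1-E_2$ with threshold~$0$.

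(3) First check that the domains are equal. Let $M$ be the trimmed product of
$M_{E_1}$ and $M_{E_2}$. It need not be loosely synchronised. For an accepting run
$\pi$, let $f_1(\pi)$ and $f_2(\pi)$ be the two outputs. We apply
Lemma~\ref{lem:key} to two cut automata with the states and transitions of $M$. The
first keeps only the registers of $E_1$. The second has two copies of the registers
of $E_2$, updated in parallel. Both are loosely synchronised, by the hypotheses on
$E_1$ and $E_2$. Let $\mathcal P$ and $\mathcal D$ be the respective sets of
instances of the schemes obtained, for all pairs of states, together with the empty
paths.

We claim that $f_1=f_2$ as soon as $f_1$ and $f_2$ agree on the accepting runs
\begin{equation}\label{eq:test}
\eta\,\tau\,\delta\qquad\text{with $\eta\in\mathcal P$, $\tau$ a transition or
empty, and $\delta\in\mathcal D$}.
\end{equation}
These runs are the instances of finitely many schemes. By~\eqref{eq:power},
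agreement on them is a Presburger sentence, so the claim proves~(3).

Assume agreement on~\eqref{eq:test}. For paths $\pi,\pi'$ from initial states to a
common state, write $\pi\sim_i\pi'$ if $f_i(\pi\delta)=f_i(\pi'\delta)$ for every
accepting continuation $\delta$. Appending a transition preserves $\sim_i$.
Moreover, it suffices to test $\sim_2$ on continuations in $\mathcal D$. Indeed,
load the two copies of the registers of $E_2$ with the values reached by $\pi$ and
by $\pi'$. For every $\delta$, some path of $\mathcal D$ has the same end states as
$\delta$, and the same effect on this double vector.

We show by induction that for every path $\pi$ from an initial state there is
$\eta\in\mathcal P$ with $\pi\sim_1\eta$ and $\pi\sim_2\eta$. This is clear if $\pi$
is empty. Suppose it holds for $\pi$ and $\eta$, and append a transition $\tau$.
Some $\eta'\in\mathcal P$ has the same end states as $\eta\tau$ and gives the same
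values to the registers of $E_1$. Thus $\eta\tau\sim_1\eta'$. For every accepting
continuation $\delta\in\mathcal D$, two uses of~\eqref{eq:test} give
\[
f_2(\eta\tau\delta)=f_1(\eta\tau\delta)=f_1(\eta'\delta)=f_2(\eta'\delta).
\]
Hence $\eta\tau\sim_2\eta'$ too, and $\pi\tau\sim_i\eta'$ for $i=1,2$. This
completes the induction. If $\pi$ is accepting, we get
$f_1(\pi)=f_1(\eta)=f_2(\eta)=f_2(\pi)$.\qed
\end{proof}

\section{Undecidability of All Other Expressions}\label{sec:undec}

The undecidability proof of~\cite{FMR}, which builds on~\cite{DGM}, checks a
computation through two overlapping factorisations designed for the purpose, with
explicit markers. We use the same principle, but the factorisations are imposed on
us, and the body of a star does not know where in the word it is called. We store
numbers in the cycles of a relay, and use unambiguity to show that they can be read
from the letters alone.

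Let $E$ be an expression that is not loosely synchronised, and fix a relay of
$M_E$. Write $\bar\pi$ for the word read by a path $\pi$. After taking powers, we
may assume that all $\rho_i$ have the same length $P$.

\begin{lemma}\label{lem:visible}
For all $i$, we have $\bar\rho_i\bar\alpha_i\neq\bar\alpha_i\bar\rho_{i+1}$.
\end{lemma}

\begin{proof}
Otherwise $\rho_i\alpha_i$ and $\alpha_i\rho_{i+1}$ read the same word from $q_i$
to $q_{i+1}$. Since $M_E$ is trim and unambiguous, they are the same path. Then
$\rho_i^j\alpha_i=\alpha_i\rho_{i+1}^j$ for all $j$, so $\rho_i\alpha_i$ is a suffix
of a power of $\rho_{i+1}$. Hence $C_i\subseteq C_{i+1}$, which
contradicts~\eqref{eq:relay}.\qed
\end{proof}

\paragraph{Writing numbers}
Fix a path $\mu$ from an initial state to $q_0$, and a path $\nu$ from $q_0$ to a
final state. Let $D$ bound $P$, $|\mu|$, $|\nu|$ and all $|\alpha_i|$, and put
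$H=12DP$. For a sequence $\mathbf x=(x_0,\dots,x_m)$ of positive integers, where $h$
divides $m$, let $u(\mathbf x)$ be the word read by the accepting run
\[
\mu\ \rho_0^{12Dx_0}\ \alpha_0\ \rho_1^{12Dx_1}\ \alpha_1\cdots
\alpha_{m-1}\ \rho_m^{12Dx_m}\ \nu .
\]
The interval read by $\rho_i^{12Dx_i}$ is \emph{zone}~$i$. Its length is $Hx_i$.

\paragraph{Reading numbers}
A position $t>P$ of a word $w$ is a \emph{repeat} if $w[t]=w[t-P]$. Give a maximal
block of $\ell$ consecutive repeats the value $\lfloor\ell/H+1/2\rfloor$. Let
$\rd(w)$ be the sequence of the nonzero values, from left to right.

\begin{lemma}\label{lem:read}
Let $u=u(\mathbf x)$.
\begin{enumerate}
\item For every star $s$ and every $s$-factor $I$, the sequence $\rd(u[I])$ lists
the numbers $x_i$ of the zones contained in $I$.
\item For every $i<m$, some factor of some star contains zones $i$ and $i+1$, and
no other zone.
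\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s\notin\gamma(\rho_i)$, zone $i$ lies in a single $s$-factor. If
$s\in\gamma(\rho_i)$, any $P$ consecutive positions of the zone include an $s$-cut.
So each zone is contained in $I$ or has at most $P$ positions in $I$.

The \emph{core} of a zone is the zone without its first $P$ positions. The gaps
before, between and after the cores have length at most $2D$. The gap between cores
$i$ and $i+1$ reads $\bar\alpha_i\bar\rho_{i+1}$, and shifted back by $P$ it reads
$\bar\rho_i\bar\alpha_i$. By Lemma~\ref{lem:visible}, it contains a position that
is not a repeat. Thus a block of repeats of $u[I]$ meets at most one core and two
gaps. If zone $i$ is contained in $I$, its core consists of repeats of $u[I]$. The
length of the block around this core differs from $Hx_i$ by at most $4D<H/2$, so
its value is $x_i$. Every other block has length at most $P+4D<H/2$, and
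value~$0$.

(2) Take $s\in C\setminus C_i$. There is no $s$-cut from the start of zone $i$ to
the end of zone $i+1$, so one $s$-factor contains both zones. By~\eqref{eq:relay},
$s\in C_{i+1}$. If zone $i+2$ exists, there is therefore an $s$-cut in
$\alpha_{i+1}$ or in the first copy of $\rho_{i+2}$, and the factor does not contain
that zone. Likewise $s\in C_{i-1}$, so it does not contain zone $i-1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}]
We reduce from the halting problem for two-counter machines~\cite{Minsky}. We may
assume that there is a unique halting configuration. Encode state $j$ with counter
values $a,b$ by $2^a3^b5^j$. Write $x\to x'$ if $x'=x$ or $x'$ is obtained from $x$
by one step. This relation is Presburger-definable, since a step tests divisibility
by constants and multiplies by a rational constant. Let $W$ be the regular language
of the words $u(\mathbf x)$ in which $x_0$ and $x_m$ encode the initial and the
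halting configuration.

We use four deterministic WA with domain $\Sigma^*$. The first, $A_0$, is the
indicator function of $W$. It is a DFA for $W$ in which a transition from $p$ to
$q$ has weight $\chi(q)-\chi(p)$, where $\chi$ indicates the final states. This is
correct because $\epsilon\notin W$. For $j=1,2,3$, the automaton $A_j$ computes the
$j$-th entry of $\rd(w)$, or $0$ if there is none. It remembers the last $P$
letters, the length modulo $H$ of the current block, whether this block already has
a nonzero value, and the number, up to $3$, of earlier nonzero blocks. When this
number is $j-1$, it adds $1$ each time the length becomes $H/2$ modulo $H$.

Call $w$ \emph{faulty} if $\rd(w)$ is a pair $(x,x')$ with $x\not\to x'$. This is a
Presburger condition on $A_1(w),A_2(w),A_3(w)$. Let $\psi(y,a_1,a_2,a_3)$ be $y+1$
if the condition holds, and $y$ otherwise. Obtain $E'$ from $E$ by setting all
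weights to $0$, replacing all combinators by sums, and then replacing the body $F$
of each star by $\psi(F,A_1,A_2,A_3)$. Then $E'$ is a reweighting of $E$, and
$E'(u)$ counts the faulty factors of all stars. By Lemma~\ref{lem:read},
$E'(u(\mathbf x))=0$ iff $x_i\to x_{i+1}$ for all $i<m$. Since $\to$ is reflexive,
any computation can be padded to a length divisible by $h$. Therefore
\[
\text{the machine halts}\iff A_0(u)-E'(u)\geq1\text{ for some }u\in\dom(E).
\]
Statement (1) follows by considering $A_0-E'$ and $E'-A_0$. For (2), take
$E=E_1-E_2$, so that $E'=E_1'+E_2'$. Then $E_1'\geq A_0-E_2'$ iff the machine does
not halt. For (3), say that $E=E_1$ is not loosely synchronised. Then
$\max(A_0-E',0)\equiv0\cdot E_2$ iff the machine does not halt.\qed
\end{proof}

\section{Complexity of the Decision Problems}\label{sec:compl}

The \textsc{PSpace}-completeness result of~\cite{FMR} for depth $0$ is the first
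level of a hierarchy.

\begin{theorem}\label{thm:compl}
Fix $k,c\geq1$. In (1) and (2), comparison means inclusion or equivalence for pairs
such that $E_1-E_2$ belongs to the class considered.
\begin{enumerate}
\item For $c$-synchronised expressions of depth at most $k$, emptiness,
universality and comparison are $k$-\textsc{ExpSpace}-complete.
\item For loosely synchronised expressions of depth at most $k$, emptiness is
$(k+1)$-\textsc{NExpTime}-complete. Universality and comparison are complete for
the complementary class.
\item With no bound on the depth, the problems of Theorem~\ref{thm:dec}(1)--(3) are
\textsc{Tower}-complete.
\end{enumerate}
The lower bounds in (1) and (3) hold for synchronised i-expressions.
\end{theorem}

The proof is in Appendix~\ref{apx:compl}. The upper bounds come from the norm in
Lemma~\ref{lem:key}, which bounds the length of a shortest witness. For the lower
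bounds, we observe that unique factorisation expresses negation. If a word always
has one default factorisation, then it belongs to $\dom(F^\s)$ exactly when it has
no other. Each star thus provides one level of Stockmeyer's nested
counters~\cite{Stock}.

\section{Discussion}\label{sec:disc}

Definition~\ref{def:loose} answers the request of~\cite{FMR} for a notion of
synchronisation for the expressions of~\cite{AFR} with Presburger combinators. Like
the original notion, it is semantic but decidable. Theorem~\ref{thm:undec} shows
that no condition on domains and factors alone can do better. A class that also
restricts the weights or the combinators is not closed under reweighting, and may
be decidable for other reasons.

The non-elementary lower bound uses only the domains, all weights being zero. This
explains the contrast with the \textsc{NExpTime} bound of~\cite{HZ}, whose stars
carry no uniqueness condition.

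Two questions remain open here. First, for equivalence without mutual
synchronisation we have the exact complexity at unbounded depth, but not at each
fixed depth. Second, our results concern algorithms and not expressive power. In
particular, they do not settle the conjecture of~\cite{FMR} that synchronised chop
automata define more functions than synchronised i-expressions.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:formula}}

We use Pottier's bound~\cite{Pottier}: if the integer matrix $A$ has $r$ rows, each
of $1$-norm at most $a$, then every minimal nonzero solution of $Az=0$ over $\N$ has
$1$-norm at most $(1+a)^r$. Every solution is a sum of minimal ones. Applied to the
matrix $(A\mid-b)$, this shows that the solutions of $Az=b$ form a semi-linear set
with the corresponding bound on its norm.

Choose one side of each disjunction, and one linear component for each occurrence
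of a set $V$. Such a component has at most $(2B+1)^r$ distinct periods. Write each
variable as a difference of two natural numbers, and add one variable for each
inequality and each period. We obtain a system of at most $r$ equations over $\N$,
whose rows have $1$-norm $B^{O(r)}$. Its solution set has norm $B^{O(r^2)}$, and so
does its image in the original free variables. The required set is the union of
these images over all choices.\qed

\subsection{Proof of Lemma~\ref{lem:graph}}

Inserting cycles into $\pi_0$ gives $\supseteq$. Conversely, let $\pi$ be a path.
For each vertex that it enters, mark the first edge occurrence entering it. For
each period on $\pi$, mark the first edge occurrence carrying it. There are at most
$(2B+1)^d+m$ marks. While there are $m$ consecutive unmarked edges, delete a cycle
among them. The remaining path $\pi_0$ has the required length, and has the same
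vertices and periods as $\pi$. The bases of each deleted cycle sum to an element of
$Z(\pi_0)$. Hence $V(\pi)\subseteq V(\pi_0)+Z(\pi_0)^*$.\qed

\section{Proofs of Section~\ref{sec:dec}}

\subsection{From expressions to cut automata: proof of Lemma~\ref{lem:aut}}

We first build a complete DFA $B_F$ for the domain of each subexpression $F$. Atoms
use the subset construction, and $\phi$ and $\ife$ use products. For the other two
operators we count factorisations, as for the unique rational operations
of~\cite{RRSS}. The DFA for $F^\s$ has a separate initial state. Afterwards it
records, for each state $q$ of $B_F$, whether there are $0$, $1$ or more ways to
write the current prefix as a product of nonempty words of $\dom(F)$ followed by a
nonempty word leading to $q$. The DFA for $F_1\odot F_2$ runs $B_{F_1}$ and keeps
the analogous counts for the states of $B_{F_2}$. Each of these two constructions
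costs one exponential.

We now build $M_F$ by induction. Every transition that enters a final state will
cut all stars. To \emph{pad} an automaton with further registers, we give weight
$0$ to the new counters, and cut the new stars on every transition with the
combinator $0$. This leaves the new roots unchanged.
\begin{itemize}
\item An atom is its own automaton. It has one counter, which is the output.
\item For $\phi(F_1,\dots,F_m)$, take the product, and apply $\phi$ to the outputs.
\item For $F_1\ife F_2$, pad each automaton with the registers of the other. Take
the disjoint union of the first, and of the product of the second with the
complement of $B_{F_1}$.
\item For $F_1\odot F_2$, pad in the same way. Run the first automaton, and from a
final state $q$ jump to an initial state of the second, remembering $q$. The jump
is merged with the preceding transition, or with the choice of the initial state.
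The output is the sum of the two outputs. Take the product with
$B_{F_1\odot F_2}$.
\item For $F^\s$, add a star $s$ above the roots of $M_F$. Add a state $\iota$,
which becomes the only initial and the only final state, with output $s$. Give
$\iota$ copies of the transitions leaving the old initial states. Then, for each
transition entering an old final state $q$, add a copy that enters $\iota$ and also
cuts $s$, with the output of $q$ as combinator. Take the product with $B_{F^\s}$.
\end{itemize}
In the last two cases, the accepting runs before the final product are in
bijection with the factorisations. The product keeps the words that have exactly
one, so the result is unambiguous. The statements on values and cuts follow in each
case from the induction hypothesis.

Every combinator in $M_E$ is a composition of sums and combinators of $E$, in which
each node of $E$ is used at most once. A state of $M_E$ consists of $O(n)$ bits and
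$O(n)$ states of atoms and of the automata $B_F$. At fixed depth $k$ these take
$\exp_k(n^{O(1)})$ bits, and successors are computed in polynomially related space.
In general, each node of $E$ costs at most one exponential.\qed

\section{Proofs of Section~\ref{sec:compl}}\label{apx:compl}

For statements (1) and (2) of Theorem~\ref{thm:compl}, and for the lower bound
in~(3), it suffices to treat emptiness. Indeed, universality is the complement of
an emptiness problem for $-E$, and conversely. Comparison reduces to universality
of differences and to inclusion of domains, which is in $k$-\textsc{ExpSpace} by
Lemma~\ref{lem:aut}. In the other direction, $E$ takes no value $\geq0$ iff
$\min(E,-1)\geq E$ iff $\min(E,-1)\equiv E$. The difference of these two
expressions only duplicates the stars of $E$, so it stays in the class of $E$.

\subsection{Upper bounds}

For (3), we have $N,c_0\leq\exp_{O(n)}(n)$. By Lemma~\ref{lem:key}, the Presburger
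sentences in the proof of Theorem~\ref{thm:dec} are built and decided in time
$\exp_{O(n)}(n)$.

Now let $E$ be $c$-synchronised. By Lemmas~\ref{lem:formula} and~\ref{lem:key}, the
final clock values of the accepting runs with output at least $v$ form a set of
norm $\Lambda=(2N)^{(cn)^{O(n)}}$. So if such a run exists, there is one of length
at most $\Lambda$. By Lemma~\ref{lem:reset}(3), all numbers needed to verify it
have at most $\lambda=(cn)^{O(n)}\log(2N)$ bits.

For (1), $c$ and $k\geq1$ are fixed, so $\lambda\leq\exp_k(n^{O(1)})$. We guess the
run one transition at a time, without trimming $M_E$, and store only the current
state and registers. Savitch's theorem gives $k$-\textsc{ExpSpace}.

For (2), take $c=c_0$. Since $k\geq1$, the numbers $N$, $c$, $\lambda$ and the
sizes of the sets $K$ in Lemma~\ref{lem:key} are all at most
$\exp_{k+1}(n^{O(1)})$. We guess a certificate that follows~\eqref{eq:R}.
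\begin{itemize}
\item For a pair in $L(p,q)$, it lists the states and vectors between the $2c$
pieces. For each nonempty piece it gives either a transition, with witnesses for
its combinators, or a certificate for some $R_{C'}$ with $C'\subsetneq C$.
\item For a pair $((a,y),(b,y'))$ in $T(p,q)$, it lists certified pairs
$((a_j,y_j),(b_j,y_j'))$ in $L(p_j,q_j)$, with multiplicities $m_j$ in binary. We
require that $\sum_jm_j(y_j'-y_j)=y'-y$, and that the multigraph with $m_j$ edges
from $(p_j,a_j)$ to $(q_j,b_j)$ has an Eulerian path from $(p,a)$ to $(q,b)$.
\item For a pair in $R_C(p,q)$, it consists of one or three such certificates,
according to~\eqref{eq:R}.
\end{itemize}
Certificates are checked in polynomial time. By Lemma~\ref{lem:reset}(1), every
certified pair is realised by a path.

A run of length at most $\Lambda$ yields a certificate whose vectors all occur in
the run. To shorten the lists for $T$, we use the theorem of Eisenbrand and
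Shmonin~\cite{EiSh}: a nonnegative integer combination of vectors of $\Z^d$, with
entries of absolute value at most $B$, is such a combination of at most
$2d\log_2(4dB)$ of them. We apply it to the vectors $y_j'-y_j$, each extended with
the unit vector that indicates its pair of vertices. The dimension is at most
$(N|K|)^2+|X|$. Both the sum and the multigraph are preserved, so the
multiplicities remain at most $\Lambda$. The certificate becomes a tree of height
$O(n)$ and degree $\exp_{k+1}(n^{O(1)})$, and its size is
$\exp_{k+1}(n^{O(1)})$.\qed

\subsection{Negation by unique factorisation}

A \emph{pattern} over an alphabet $\Gamma$ is a finite tree in which each node $e$
has a \emph{guard} $G_e\subseteq\Gamma^*$, given as an intersection of DFA. A leaf
has language $L_e=G_e$. The children of an inner node are grouped into
\emph{forbidden sequences} $(e_1,\dots,e_r)$ with $r\geq2$, and
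$L_e=G_e\setminus\bigcup L_{e_1}\cdots L_{e_r}$, the union being over these
sequences. A single leaf has height~$0$.

\begin{lemma}\label{lem:pattern}
From a pattern of height $k$ with language $L$, one can compute in polynomial time
a word $\sigma=\$_1\cdots\$_m$ of fresh letters, and a synchronised i-expression of
depth $k$ that is constantly $0$ on the domain
$\{\sigma a_1\sigma\cdots a_\ell\sigma\mid a_1\cdots a_\ell\in L\}$. Each of its
stars has at most $m$ cuts in any word.
\end{lemma}

\begin{proof}
Give each inner node one more sequence, the \emph{default}, made of two leaves with
languages $\{\epsilon\}$ and $\Gamma^*$. It is not counted in $L_e$. We define
acyclic graphs $H_0,\dots,H_k$ whose edges are nodes of the pattern. The graph
$H_0$ is a single edge, the root. We get $H_{i+1}$ from $H_i$ by keeping the leaves
and replacing each inner node by parallel paths, one for each of its sequences,
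through fresh vertices. Number the vertices of $H_k$ from $0$ to $m$ in topological
order.

For each edge $e$ of $H_i$, the only path of $H_i$ between its ends is $e$, and the
only paths of $H_{i+1}$ between them are those that replace $e$ (or $e$ itself, for
a leaf). This follows by induction from two facts. A path of $H_{i+1}$ between
vertices of $H_i$ comes from a path of $H_i$. Also, each new edge has an end whose
in-degree and out-degree are one.

Let $e$ be an edge from $p$ to $q$, and $w=a_1\cdots a_\ell$. Let $\enc w_e$ be
$\sigma a_1\sigma\cdots a_\ell\sigma$ without its first $p$ letters and its last
$m-q$ letters. This word begins with $\$_{p+1}$ and ends with $\$_q$, so within
$H_i$ it determines $e$. Put
\[
D_i=\bigcup_{e\in H_i}\enc{L_e}_e,\qquad J_i=\bigcup_{e\in H_i}\enc{G_e}_e .
\]
All edges of $H_k$ are leaves, so $D_k=J_k$. Let $i<k$, $e\in H_i$ and $w\in G_e$.
In a factorisation of $\enc w_e$ over $D_{i+1}$, a factor that ends with $\$_j$ can
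only be followed by one that begins with $\$_{j+1}$. So these factorisations
correspond bijectively to the choices of a path $e_1\cdots e_r$ of $H_{i+1}$
between the ends of $e$, together with a factorisation $w=w_1\cdots w_r$ where
$w_j\in L_{e_j}$. If $e$ is a leaf, there is exactly one choice. If $e$ is an inner
node, the default gives exactly one, and there is no other iff $w\in L_e$. Thus
$D_i$ is the set of words of $J_i$ with a unique factorisation over $D_{i+1}$.

Each $J_i$ is an intersection of DFA of polynomial total size. One DFA checks that
the input has the form $\enc w_e$ with $e\in H_i$. For each $e$ and each DFA of
$G_e$, another checks that if the first and last letters are those of $e$, then $w$
is accepted. Let $\hat J_i$ be the sum of these DFA, seen as WA with zero weights.
Put $E_k=\hat J_k$ and $E_i=\hat J_i+E_{i+1}^\s$. Then $\dom(E_i)=D_i$. The
expression $E_0$ has one star at each depth, so it is synchronised. The factors of
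each star follow a path in some $H_i$, so there are at most $m$ of them.\qed
\end{proof}

\subsection{Nested counters}

The following counters are in the style of~\cite{Stock}. Fix $k,n\geq1$. For each
level $j\leq k$ we use brackets $[_j$ and $]_j$ and a separate set of symbols. The
symbols are two bits if $j<k$, and are tiles from a finite set $\Theta$ if $j=k$. A
\emph{$0$-block} is a word $[_0\,b_0\cdots b_{n-1}\,]_0$. For $j\geq1$, a
\emph{$j$-block} is a word
\[
[_j\ b_0Y_0b_0\ \ b_1Y_1b_1\ \cdots\ b_{r-1}Y_{r-1}b_{r-1}\ ]_j,
\qquad r=\exp_j(n),
\]
where the $b_i$ are symbols of level $j$, and the \emph{address} $Y_i$ is the
$(j-1)$-block of value $i$. Below level $k$, the value of a block is
$\sum_ib_i2^i$. \emph{Pseudo-blocks} are defined in the same way, except that for
$j\geq1$ we allow any $r\geq1$, and any pseudo-blocks of level $j-1$ as addresses.

Let $G$ be the guard that requires the following. The word is a nonempty sequence
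of pseudo-blocks of level $k$. In each pseudo-block of positive level, the bits of
the first address (at its own level) are all $0$, and the last address is the only
one whose bits are all $1$. In each pseudo-block of level $1$, consecutive addresses
have consecutive values. This is an intersection of DFA of polynomial total size,
with one DFA per bit position for the last condition. It forces the pseudo-blocks
of levels $0$ and $1$ to be blocks.

\paragraph{Comparing counters}
For $j<k$ we define a pattern $\Eq_j$ of height $j$, whose guard requires the first
letter to be $[_j$ and the last to be $]_j$. The guard of $\Eq_0$ also compares the
first and last $0$-blocks, with one DFA per bit. For $j\geq1$, the pattern $\Eq_j$
forbids the two sequences $(P_b,\Eq_{j-1},Q_{b'})$, where $b\neq b'$ are bits of
level $j$. The leaf $P_b$ contains the words that end with $b$ and have no $]_j$.
The leaf $Q_{b'}$ contains the words that begin with $b'$ and have no $[_j$.

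Consider a word of $G$ whose pseudo-blocks of level $j$ are blocks. Then a factor
belongs to $\Eq_j$ iff it begins and ends with $j$-blocks of equal value. Indeed, by
induction on $j$, a forbidden factorisation exhibits exactly an address at which
the first and last $j$-blocks carry different bits.

\paragraph{Checking counters}
Let $\mathit{Blocks}_k$ be the pattern with guard $G$ and the following forbidden
sequences, one for each $1\leq j<k$ and $b,\kappa\in\{0,1\}$. Each has three
members.
\begin{itemize}
\item The first contains the words that end with the bit $b$ of level $j$ and have
carry $\kappa$. The carry is $1$ iff no bit $0$ of level $j$ lies strictly between
the last $[_j$ and the last letter.
\item The second is $\Eq_{j-1}$, with the further guard that $]_j$ occurs exactly
once and $]_{j+1}$ does not occur.
\item The third contains the words that begin with the bit of level $j$ different
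from $b+\kappa\bmod2$.
\end{itemize}
If the pseudo-blocks of level $j$ are blocks, these sequences say exactly that
consecutive addresses in a pseudo-block of level $j+1$ are related by binary
increment. By induction on $j$, the language of $\mathit{Blocks}_k$ is the set of
nonempty sequences of $k$-blocks. Its height is $k-1$, and its size is
$2^{O(k)}(n+|\Theta|)^{O(1)}$.

\subsection{Lower bounds}

\paragraph{Statements (1) and (3)}
An instance of the corridor tiling problem consists of tiles $\Theta$, horizontal
and vertical compatibility relations, two distinguished tiles, and $n$ in unary. It
asks for a compatible tiling of a rectangle of width $\exp_k(n)$ and of any height,
with the distinguished tiles in its first and last cells. By the standard encoding
of Turing machines~\cite{vEB}, it is $k$-\textsc{ExpSpace}-hard, and
\textsc{Tower}-hard when $k$ is part of the input.

Write each row as a $k$-block. Add the horizontal constraints and the two
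distinguished tiles to the guard of $\mathit{Blocks}_k$. For each vertically
incompatible pair $(t,t')$, forbid the sequence
$(\Gamma^*t,\ \Eq_{k-1},\ t'\Gamma^*)$, where the middle member has the further
guard that $]_k$ occurs exactly once. This pattern has height $k$, and its words
encode exactly the tilings. Lemma~\ref{lem:pattern} turns it into a synchronised
i-expression of depth $k$ that takes a value $\geq0$ iff a tiling exists. The
reduction is polynomial for fixed $k$, and exponential in general.

\paragraph{Statement (2)}
Fix a nondeterministic Turing machine that runs in time $\exp_{k+1}(n)$, where $n$
is polynomial in the length of its input, and that has a unique accepting
configuration. Encode a configuration by two natural numbers: the two halves of the
tape in a fixed base, with the state as an extra lowest digit. The relation ``equal,
or one step later'' is Presburger-definable, and the initial configuration has
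polynomially many bits.

Take $\mathit{Blocks}_{k+1}$ with a single tile, and restrict its guard to a single
block of level $k+1$. This pattern has height $k$. Its language is one word
$d_0\cdots d_\ell$, with $\ell\geq\exp_{k+1}(n)$. Add fresh letters
$a,b,\#_0,\#_1,\dashv$, and let all guards ignore them. This replaces the language
by its inverse image under erasure of the fresh letters, because that inverse image
commutes with products and Boolean operations. One more DFA in the root guard
restricts the language to
\[
d_0\,a^*b^*\,\#_0\ \ d_1\,a^*b^*\,\#_1\ \ d_2\,a^*b^*\,\#_0\ \cdots\
d_\ell\,a^*b^*\dashv .
\]
Let $E_0$ and $\sigma$ be given by Lemma~\ref{lem:pattern}. Each part $a^*b^*$
encodes a configuration.

For $i=0,1$, we define an expression $F_i$ of depth $0$. Its domain is the prefix
code of the words that end with $\#_i\sigma$ or ${\dashv}\sigma$ and contain no other
$\#_i$ or $\dashv$. It counts the letters $a$ and $b$ on both sides of the first
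$\#_{1-i}$. It returns $1$ if $\#_{1-i}$ occurs and the two configurations are
neither equal nor successive, and $0$ otherwise. Any two consecutive configurations
are checked by $F_0^\s$ or by $F_1^\s$.

Apply a combinator to $E_0$, $F_0^\s$, $F_1^\s$, and to unambiguous WA that read the
first and last configurations. It returns $0$ if both sums are $0$, the first
configuration is initial and the last is accepting. Otherwise it returns $-1$. The
resulting expression has depth $k$ and polynomial size, and it reaches $0$ iff the
machine accepts. Each star has at most $\max(|\sigma|,\ell+1)$ cuts in any word of
the domain, so the expression is $c$-synchronised for every larger $c$.\qed

\end{document}
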